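\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the limit theorems for\\ noise reinforced Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bertoin's first and second order limit theorems for
additive functionals of a noise reinforced Bessel process of dimension
$d\in(0,2)$, and of his formula for the moments of its local time. The first
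order limit comes from dominated convergence in a single stochastic integral,
the independence in the second order limit from the Cauchy--Schwarz
inequality, and the moments from a beta integral.
\end{abstract}

\section{Introduction}

A random motion is called reinforced when its past increments bias its future
ones. A basic example in continuous time is the noise reinforced Brownian
motion, which is the diffusive limit of elephant random walks \cite{BaurBer}.
Its radial analog was introduced by Bertoin \cite{Ber}. Given a parameter
$p<1/2$ and a Bessel process $R$ of dimension $d$ started from $0$, the
\emph{noise reinforced Bessel process} is defined by $\hat R_0=0$ and
\begin{equation}\label{E:def}
\hat R_t=q^{-1/2}\,t^{p}R_{t^{q}}\quad\text{for }t>0,
\qquad\text{where } q=1-2p.
\end{equation}
Throughout this note, $0<d<2$ and $\alpha=1-d/2\in(0,1)$.

For $p\neq0$, the Markov process $\hat R$ is not homogeneous in time, and its
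additive functionals fall outside the theory of Darling and Kac \cite{DK}.
Their asymptotic behavior is described by the main result of \cite{Ber}.

\begin{theorem}[Bertoin]\label{T1}
There is a continuous non-decreasing process $\hat L$ such that the support of
$\dd\hat L_t$ is almost surely $\{t\geq0:\hat R_t=0\}$, and for which the
following limits hold in distribution on $\mathcal C(\R_+,\R)$ as
$n\to\infty$.
\begin{enumerate}
\item[(i)] For every $f\in\mathrm L^1(\R_+,x^{1-2\alpha}\dd x)$,
$$\Big(n^{-\alpha}\int_0^{nt}f(\hat R_s)\,\dd s\Big)_{t\geq0}
\Longrightarrow c_1(f)\hat L,
\qquad c_1(f)=\frac1\alpha\int_0^\infty f(x)x^{1-2\alpha}\dd x.$$
\item[(ii)] If in addition $f$ has compact support and $c_1(f)=0$, then
$$\Big(n^{-\alpha/2}\int_0^{nt}f(\hat R_s)\,\dd s\Big)_{t\geq0}
\Longrightarrow\big(\beta_{c_2(f)\hat L_t}\big)_{t\geq0},$$
where the Brownian motion $\beta$ is independent of $\hat L$ and
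$$c_2(f)=\frac4\alpha\int_0^\infty
\Big(\int_0^xf(y)y^{1-2\alpha}\dd y\Big)^2x^{2\alpha-1}\dd x.$$
\end{enumerate}
\end{theorem}

The parameter $p$ enters these limits only through the law of $\hat L$, which
is the subject of the second result of \cite{Ber}.

\begin{theorem}[Bertoin]\label{T2}
For all $t\geq0$ and all integers $n\geq1$,
$$\E(\hat L_t^n)=(2t)^{\alpha n}q^{1-\alpha n}\,
\frac{\Gamma(1+\alpha)^{n-1}}{\Gamma(1-\alpha)^n}\,\Gamma(n)
\prod_{k=1}^{n-1}\frac{\Gamma(\alpha k/q)}{\Gamma(\alpha+\alpha k/q)},$$
an empty product being $1$. These moments determine the law of $\hat L_t$.
\end{theorem}

Our purpose is to prove both statements more simply. The only earlier proof
that we know is that of \cite{Ber}. From it we keep the definition of
$\hat L$, the decomposition of the semimartingale $Y=\hat R^{2\alpha}$ (proved
again below), and the use of It\^o's formula and of a time change, which goes
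back to \cite{PSV}; see also \cite[Section XIII.2]{RY}. The rest of that proof
has three parts, each of which can be replaced by a few lines.

First, \cite{Ber} bounds the remainder terms of It\^o's formula one by one
over long time intervals. This takes moment bounds for $\hat L$ and for the
supremum of $\hat R$, truncations, the Bessel density and the
Burkholder--Davis--Gundy inequalities. We rescale first, and we do not split
$\dd Y$ into its components. The additive functional then becomes, up to a
vanishing boundary term, $\int F(\sqrt n\hat R)\,\dd Y$ for a bounded function
$F$ that tends to $0$ at infinity. Since $\hat L=\int\ind{\hat R=0}\dd Y$,
part (i) is an instance of dominated convergence, and no estimate is needed.

Second, the independence of $\beta$ and $\hat L$ is derived in \cite{Ber} from
the asymptotic version of Knight's theorem. We use instead that the martingale
in (ii) moves only on a set of times that shrinks to nothing. One application
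of the Cauchy--Schwarz inequality then shows that it decorrelates from every
fixed random variable.

Third, Theorem \ref{T2} is obtained in \cite{Ber} by identifying the inverse
of $\hat L$ as a self-similar Markov process, finding its Lamperti
subordinator, and applying results on entrance laws. That description has its
own interest, but the moments do not require it. Bertoin suggests that Kac's
moment formula ought to give a direct computation, and we show that it does
when applied in the time scale of $R$.

Section \ref{S:LT} constructs $\hat L$. Theorems \ref{T1} and \ref{T2} are
proved in Sections \ref{S:T1} and \ref{S:T2}. We use only textbook stochastic
calculus and two classical facts about the unreinforced process $R$.

\section{The local time of the reinforced process}\label{S:LT}

The two facts are the following.
\begin{itemize}
\item We may take for $R^2$ the strong solution of
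$R_t^2=2\int_0^tR_s\,\dd B_s+2(1-\alpha)t$, where $B$ is a Brownian motion.
The process $R$ has the Brownian scaling property, and $R_1^2/2$ has the gamma
law with shape $1-\alpha$. See \cite[Section XI.1]{RY}.
\item One has
\begin{equation}\label{E:Tanaka}
R_t^{2\alpha}=2\alpha\int_0^tR_s^{2\alpha-1}\dd B_s+L_t,
\end{equation}
where $L$ is the Markov local time of $R$ at $0$. It is continuous and
non-decreasing, the support of $\dd L$ is the zero set of $R$, and its
right-continuous inverse $\lambda$ is a stable subordinator. See
\cite[Theorem 2.1 and Proposition 3.2]{DRVY} and \cite[Section V.3]{BG}.
\end{itemize}

By \eqref{E:def}, $\hat R$ also has the Brownian scaling property, and
$\hat R_s$ has the law of $\sqrt{s/q}\,R_1$. So the zero set of $\hat R$ has
Lebesgue measure zero a.s., and we give all powers of $\hat R$ the value $0$
there. Moreover, for $b>2\alpha-2$, $\E(\hat R_s^b)$ is a finite multiple of
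$s^{b/2}$. Hence
\begin{equation}\label{E:finite}
\E\int_0^t\Big(\hat R_s^{4\alpha-2}
+\frac{\hat R_s^{\alpha}+\hat R_s^{2\alpha}}{s}\Big)\dd s<\infty
\qquad\text{for all }t\geq0.
\end{equation}
The case $p=0$ shows that the stochastic integral in \eqref{E:Tanaka} is a
martingale. Thus $\E(L_u)=\E(R_u^{2\alpha})=(2u)^\alpha/\Gamma(1-\alpha)$,
that is,
\begin{equation}\label{E:mean}
\E(\dd L_u)=\kappa u^{\alpha-1}\dd u,
\qquad\kappa=\alpha2^\alpha/\Gamma(1-\alpha).
\end{equation}

Set $\theta=\alpha/q>0$, so that $2\alpha p/q=\theta-\alpha$, and define as in
\cite{Ber}
\begin{equation}\label{E:L}
\hat L_t=q^{-\alpha}\int_0^{t^q}u^{\theta-\alpha}\dd L_u,
\qquad W_t=q^{-1/2}\int_0^{t^q}u^{p/q}\dd B_u.
\end{equation}
By \eqref{E:mean}, $\hat L_t$ has finite mean, so $\hat L$ is continuous and
non-decreasing. The weight $u^{\theta-\alpha}$ is positive, so the support of
$\dd\hat L$ is $\{t:R_{t^q}=0\}=\{t:\hat R_t=0\}$. The Wiener integral $W$ has
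variance $t$ at time $t$ and is thus a Brownian motion. Its integrand does not
vanish, so it generates the same filtration as $(B_{t^q})_{t\geq0}$. We work
in this filtration, augmented as usual; $\hat R$ and $\hat L$ are adapted to
it.

\begin{lemma}\label{L1}
The process $Y=\hat R^{2\alpha}$ is a continuous semimartingale, with
\begin{equation}\label{E:Y}
Y_t=2\alpha\int_0^t\hat R_s^{2\alpha-1}\dd W_s
+2\alpha p\int_0^t\hat R_s^{2\alpha}\,\frac{\dd s}{s}+\hat L_t.
\end{equation}
Consequently,
\begin{equation}\label{E:zero}
\int_0^t\ind{\hat R_s=0}\,\dd Y_s=\hat L_t.
\end{equation}
\end{lemma}

\begin{proof}
We have $Y_t=q^{-\alpha}t^{2\alpha p}R_{t^q}^{2\alpha}$, while
$\dd W_t=q^{-1/2}t^p\,\dd(B_{t^q})$ and
$\dd\hat L_t=q^{-\alpha}t^{2\alpha p}\,\dd(L_{t^q})$. The product rule and
\eqref{E:Tanaka} therefore show that the two sides of \eqref{E:Y} have the
same increments on $(0,\infty)$. The right side is continuous on $[0,\infty)$
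and vanishes at $0$ by \eqref{E:finite}, and $\E(Y_t)\to0$ as $t\to0$. This
proves \eqref{E:Y}. Since the zero set of $\hat R$ has Lebesgue measure zero
and carries $\dd\hat L$, \eqref{E:zero} follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}

Fix a Borel function $f\in\mathrm L^1(x^{1-2\alpha}\dd x)$ and put
$$F(x)=\frac1\alpha\int_x^\infty f(y)y^{1-2\alpha}\dd y.$$
This function is bounded and continuous, with $F(0)=c_1(f)$ and
$F(\infty)=0$. By scaling, the process
$(n^{-\alpha}\int_0^{nt}f(\hat R_s)\dd s)_{t\geq0}$ has the same law as
$$A^n_t(f)=n^{1-\alpha}\int_0^tf(\sqrt n\hat R_s)\,\dd s,\qquad t\geq0.$$
Part (i) of the theorem is therefore contained in the next lemma.

\begin{lemma}\label{L2}
We have
\begin{equation}\label{E:key}
A^n_t(f)=\int_0^tF(\sqrt n\hat R_s)\,\dd Y_s
-\int_0^{Y_t}F\big(\sqrt n\,y^{1/(2\alpha)}\big)\dd y,
\end{equation}
and $A^n(f)\to c_1(f)\hat L$ in probability, uniformly on compact time
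intervals.
\end{lemma}

\begin{proof}
Replacing $f$ by $n^{1-\alpha}f(\sqrt n\,\cdot)$ replaces $F$ by
$F(\sqrt n\,\cdot)$, so it suffices to check \eqref{E:key} for $n=1$. Let
$G(y)=\int_0^yF(z^{1/(2\alpha)})\dd z$ for $y\geq0$, and $G(y)=F(0)y$ for
$y<0$. A change of variables shows that $G'$ is absolutely continuous, with
integrable derivative
$$G''(y)=-\frac1{2\alpha^2}\,f\big(y^{1/(2\alpha)}\big)\,y^{1/\alpha-2}\,
\ind{y>0}.$$
It\^o's formula holds for such functions
\cite[Theorem VI.1.5 and Corollary VI.1.6]{RY}:
$$G(Y_t)=\int_0^tG'(Y_s)\,\dd Y_s
+\frac12\int_0^tG''(Y_s)\,\dd\langle Y\rangle_s.$$
As $\dd\langle Y\rangle_s=4\alpha^2\hat R_s^{4\alpha-2}\dd s$, the last term
equals $-\int_0^tf(\hat R_s)\dd s$. This is \eqref{E:key}.

Now $F(\sqrt n\,x)\to c_1(f)\ind{x=0}$ boundedly, for every $x\geq0$. So the
second integral in \eqref{E:key} tends to $0$ a.s., locally uniformly in $t$.
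For the first, recall that bounded pointwise convergence of predictable
integrands implies locally uniform convergence in probability of their
integrals against a continuous semimartingale \cite[Theorem IV.2.12]{RY}. By
\eqref{E:zero}, the limit is $c_1(f)\hat L$.
\end{proof}

The independence in part (ii) comes from the following observation. It is a
special case of a theorem of Rootz\'en \cite{Roo}, and testing against a fixed
martingale is a familiar way to prove stable convergence \cite{Jac}.
Assumption (a) allows a very short proof.

\begin{lemma}\label{L3}
Let $T>0$, and let $H^n$ be predictable processes with
$\int_0^T(H^n_s)^2\dd s<\infty$ a.s. Suppose that
\begin{enumerate}
\item[(a)] for every $\omega$ and $s\leq T$, $H^n_s(\omega)=0$ for all large
$n$;
\item[(b)] $\int_0^\cdot(H^n_s)^2\dd s$ converges in probability, uniformly on
$[0,T]$, to a process $C$.
\end{enumerate}
Then $\int_0^\cdot H^n_s\,\dd W_s\Longrightarrow\beta\circ C$ on
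$\mathcal C([0,T],\R)$, where $\beta$ is a Brownian motion independent of $C$.
\end{lemma}

\begin{proof}
Put $H^n_s=1$ for $s>T$ and $M^n=\int_0^\cdot H^n_s\,\dd W_s$, so that
$\langle M^n\rangle_\infty=\infty$. By the Dambis--Dubins--Schwarz theorem
\cite[Theorem V.1.6]{RY}, $M^n=\beta^n\circ\langle M^n\rangle$ for the
Brownian motion
$\beta^n_u=\int_0^\infty\ind{\langle M^n\rangle_s\leq u}\dd M^n_s$.

Take a real step function $h=\sum_ja_j\mathbf 1_{[0,u_j]}$ and set
$\sigma^2=\int_0^\infty h(u)^2\dd u$. The stochastic exponential of
$\ii\int_0^\cdot h(\langle M^n\rangle_s)H^n_s\,\dd W_s$ is bounded by
$\e^{\sigma^2/2}$, and its terminal value is
$$Z^n=\exp\Big(\ii\sum_ja_j\beta^n_{u_j}+\frac{\sigma^2}2\Big)
=1+\int_0^\infty K^n_s\,\dd W_s.$$
Here $K^n$ vanishes wherever $H^n$ does, and
$\E\int_0^\infty|K^n_s|^2\dd s\leq\E|Z^n|^2=\e^{\sigma^2}$.

Let $\xi$ be a bounded measurable function of $C$. It\^o's representation
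theorem \cite[Section V.3]{RY} gives $\xi=\E(\xi)+\int_0^TJ_s\,\dd W_s$ with
$\E\int_0^T|J_s|^2\dd s<\infty$. By the It\^o isometry, the Cauchy--Schwarz
inequality, and then (a) and dominated convergence,
$$\big|\E(\xi Z^n)-\E(\xi)\big|^2
=\Big|\E\int_0^TJ_sK^n_s\,\dd s\Big|^2
\leq\e^{\sigma^2}\,\E\int_0^T|J_s|^2\ind{H^n_s\neq0}\dd s\longrightarrow0.$$
In other words,
$\E(\xi\exp(\ii\sum_ja_j\beta^n_{u_j}))\to\E(\xi)\,\e^{-\sigma^2/2}$. So the
finite-dimensional laws of $(\beta^n,C)$ converge to those of the independent
pair $(\beta,C)$. The sequence $(\beta^n,C)$ is tight, because the laws of its
two components do not depend on $n$. With (b), we get
$(\beta^n,\langle M^n\rangle)\Longrightarrow(\beta,C)$ on
$\mathcal C(\R_+,\R)\times\mathcal C([0,T],\R_+)$, and composition is
continuous on this space.
\end{proof}

We can now prove part (ii). Suppose that $c_1(f)=0$ and that $f$ vanishes
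outside $[0,a]$. Then $F_n(x)=n^{\alpha/2}F(\sqrt n\,x)$ vanishes for $x=0$
and for $x\geq a/\sqrt n$. In particular,
$|F_n(x)|\leq\|F\|_\infty(a/x)^\alpha$ for $x>0$. Multiply \eqref{E:key} by
$n^{\alpha/2}$ and insert \eqref{E:Y}. The integral against $\dd\hat L$ is
zero since $F_n(0)=0$, and there remains
$$n^{\alpha/2}A^n_t(f)=\int_0^tH^n_s\,\dd W_s
+2\alpha p\int_0^tF_n(\hat R_s)\hat R_s^{2\alpha}\,\frac{\dd s}{s}
-\int_0^{Y_t}F_n\big(y^{1/(2\alpha)}\big)\dd y,$$
with $H^n=2\alpha F_n(\hat R)\hat R^{2\alpha-1}$. The last two integrands tend
to $0$ pointwise, and are dominated by constant multiples of
$\hat R_s^\alpha/s$ and $y^{-1/2}$ respectively. By \eqref{E:finite} and
dominated convergence, both integrals tend to $0$ a.s., locally uniformly in
$t$.

The processes $H^n$ clearly satisfy (a). As for (b), we have
$$\int_0^t(H^n_s)^2\dd s=A^n_t(g),\qquad\text{where }
g(x)=4\alpha^2F(x)^2x^{4\alpha-2}.$$
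Since $F$ is bounded with compact support,
$g\in\mathrm L^1(x^{1-2\alpha}\dd x)$. Since
$F(x)=-\alpha^{-1}\int_0^xf(y)y^{1-2\alpha}\dd y$,
$$c_1(g)=4\alpha\int_0^\infty F(x)^2x^{2\alpha-1}\dd x=c_2(f).$$
Lemma \ref{L2} applied to $g$ thus gives (b) with $C=c_2(f)\hat L$. Lemma
\ref{L3} yields the convergence in (ii) on every interval $[0,T]$, which
completes the proof of Theorem \ref{T1}.\qed

\section{Moments of the local time as beta integrals}\label{S:T2}

This section proves Theorem \ref{T2}. Its starting point, \eqref{E:Kac} below,
is an instance of Kac's moment formula \cite{FP,KN} and is not new. The
formula for the Bessel local time itself goes back to \cite{MO}, and integrals
of deterministic functions against $\dd L$ are studied in \cite{GRVY}. We
include the brief derivation.

For Borel $\varphi\geq0$, one has
$\int_0^\infty\varphi(u)\dd L_u=\int_0^\infty\varphi(\lambda_r)\dd r$. So
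\eqref{E:mean} says that the potential measure
$\int_0^\infty\mathbb P(\lambda_r\in\dd u)\dd r$ is
$\kappa u^{\alpha-1}\dd u$. As $\lambda$ has independent and stationary
increments, we obtain, with $u_0=0$,
\begin{align}
\E\Big[\Big(\int_0^\infty\varphi(u)\,\dd L_u\Big)^n\Big]
&=n!\int_{0<r_1<\dots<r_n}\E\Big(\prod_{k=1}^n\varphi(\lambda_{r_k})\Big)
\dd r_1\cdots\dd r_n\nonumber\\
&=n!\,\kappa^n\int_{0<u_1<\dots<u_n}
\prod_{k=1}^n\varphi(u_k)(u_k-u_{k-1})^{\alpha-1}\,\dd u_1\cdots\dd u_n.
\label{E:Kac}
\end{align}
By \eqref{E:L}, the moments of $\hat L_t$ correspond to
$\varphi(u)=q^{-\alpha}u^{\theta-\alpha}\ind{0<u\leq t^q}$. We integrate out
$u_1,\dots,u_{n-1}$ in this order. The variable $u_1$ initially carries the
power $u_1^{\theta-1}$, and the $k$-th step is
$$u_{k+1}^{\theta-\alpha}\int_0^{u_{k+1}}u_k^{k\theta-1}
(u_{k+1}-u_k)^{\alpha-1}\dd u_k
=\mathrm B(k\theta,\alpha)\,u_{k+1}^{(k+1)\theta-1},$$
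where $\mathrm B$ is the beta function. The last integral is
$\int_0^{t^q}u_n^{n\theta-1}\dd u_n=t^{\alpha n}/(n\theta)$. Therefore
$$\E(\hat L_t^n)=\frac{(n-1)!}{\theta}\,
\big(\kappa q^{-\alpha}t^\alpha\big)^n
\prod_{k=1}^{n-1}\mathrm B(k\theta,\alpha).$$
Substituting $\theta=\alpha/q$, $\kappa=\alpha2^\alpha/\Gamma(1-\alpha)$ and
$\alpha\mathrm B(k\theta,\alpha)
=\Gamma(1+\alpha)\Gamma(k\theta)/\Gamma(\alpha+k\theta)$
gives the formula of Theorem \ref{T2}. Finally,
$\mathrm B(k\theta,\alpha)\leq\mathrm B(\theta,\alpha)$, so
$\E(\hat L_t^n)\leq n!\,c^n$ for some finite $c=c(t)$. Hence $\hat L_t$ has a
finite exponential moment, and its law is determined by its moments.\qed

\end{document}
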